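\documentclass[a4paper,10pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Ecal}{\mathscr{E}}
\newcommand{\Fcal}{\mathscr{F}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Jcal}{\mathscr{J}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Mcal}{\mathscr{M}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
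\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title{On rational multisections of elliptic surfaces over the algebraic closure of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Tate-Shafarevich twists of a non-isotrivial elliptic surface over $\PP^1_{\overline{\F}_p}$ contain infinitely many rational curves. This is shown for twists of order prime to $p$, and for all twists if $p$ is odd and the formal Brauer group has finite height.
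\end{abstract}

\section{Introduction}

Let $k=\overline{\F}_p$ and $K=k(t)$, and let $E/K$ be an elliptic curve with $j(E)\notin k$. The elements of
\[
 \Sha(E/K)=\ker\Big(\HH^1(K,E)\to\prod_v\HH^1(K_v,E)\Big)
\]
correspond to the elliptic surfaces $X\to\PP^1$ without multiple fibres whose generic fibre is a torsor under $E$. Call a finite separable extension of $K$ \emph{rational} if it is again a rational function field over $k$. If the class of $X$ dies in such an extension, then $X$ has a \emph{rational multisection}, that is, a rational curve dominating the base. This article is about the question whether such curves exist.

If $\chi(\Ocal_X)\le2$, then $X$ is rational or K3. For the infinitude of rational curves on elliptic K3 surfaces see \cite{BT00}, \cite{Tay20} and \cite{CGL22}, and for Kummer surfaces over $k$ see \cite{BT05}. If $\chi(\Ocal_X)\ge3$, a dimension count predicts no rational multisections of degree $>1$. Over $\mathbf C$ this is confirmed by examples of Bogomolov and Tschinkel and by a theorem of Ulmer on very general fibrations, see \cite{Ulm17}, \S1. Over finite fields, Ulmer \cite{Ulm07} found rational extensions in which $E$ has large analytic rank. This concerns fibrations with a section, and we know of no general result for those without one. We prove:

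\begin{theorem}\label{thm:main}
Let $\xi\in\Sha(E/K)$. Assume that
\begin{enumerate}
\item[(a)] $p$ is odd and $\Sha(E/K)[p]$ is finite, or
\item[(b)] the order of $\xi$ is prime to $p$.
\end{enumerate}
Then there is a rational extension $L/K$ such that $\xi_L=0$ and $E(L)$ is infinite. In particular, the elliptic surface attached to $\xi$ has infinitely many rational multisections.
\end{theorem}

The finiteness in (a) means that the formal Brauer group of the Jacobian surface has finite height. This holds for ordinary surfaces, and for the general Jacobian surface with any given $\chi(\Ocal)$, see Remark~\ref{rem:general}. For these, the theorem covers every twist, including the wild ones. We do not settle the case of order divisible by $p$ when $p=2$ or when the height is infinite.

In section~2, we study Brauer classes in cyclic covers of the base. In section~3, we compute the monodromy of the families of Kummer and Artin-Schreier covers of genus $0$. We use the methods of Katz \cite{Kat90}, \cite{Kat96} and, at the prime $p$, D'Addezio's parabolicity theorem \cite{DA23}.

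In section~4.1, we find Frobenius elements whose only fixed line approximates a given cohomology class. The use of Chebotarev's theorem for such an approximation is due to Schoen \cite{Sch98}, who then assumes the Tate conjecture. That a Frobenius element inverting the Galois group of a cover forces a central zero is the mechanism of \cite{Ulm07}. In section~4.2, Qiu's Gross-Zagier formula \cite{Qiu22} shows that our fixed lines are algebraic, whatever the rank of $E(K)$. The idea of splitting genus one curves by Heegner points over dihedral extensions is due to \c{C}iperiani and Wiles \cite{CW08}. Theorem~\ref{thm:main} is proved in section~4.3. In section~4.4, we allow multiple fibres and determine which non-isotrivial elliptic surfaces with a multisection of degree prime to $p$ contain infinitely many rational curves.

\paragraph{Notation.}
Elliptic surfaces are smooth, projective and relatively minimal, with smooth generic fibre; they need not have a section. We write $\pi\colon J\to\PP^1$ for the elliptic surface with generic fibre $E$, $F$ for the class of a fibre and $O$ for the zero section. The completion of $K$ at a place $v$ is $K_v$, with valuation ring $\Ocal_v$. The set of bad places is $B$, and $n$ is the degree of the conductor of $E$. Cohomology with coefficients in finite group schemes is flat cohomology. The prime $\ell$ may be equal to $p$, whereas $\lambda$ is always a prime different from $p$. If $\sigma$ has order $\ell$, we put $N=1+\sigma+\dots+\sigma^{\ell-1}$.

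\section{Brauer groups of elliptic surfaces under base change}

The main result of this section is Proposition~\ref{prop:cyclic}. Lemma~\ref{lem:twist} is needed only for classes of order divisible by $p$.

The groups $E(K)$ and $\Pic(J)$ are finitely generated, and $\Pic(J)$ is torsion-free, see \cite{Shi90}. Inside $\Br(E)=\HH^1(K,E)$ one has $\Br(J)=\Sha(E/K)$, see \cite{Gro68}, \S4.

\begin{lemma}\label{lem:lattice}
Assume that $\Sha(E/K)[\ell]$ is finite, which is automatic for $\ell\ne p$. Then $\HH^2(J,\mu_\ell)$ is finite and its cup product pairing is perfect. The $\Z_\ell$-module
\[
 \Lambda(J)=\varprojlim_r\HH^2(J,\mu_{\ell^r})
\]
is free of finite rank, and $\Lambda(J)/\ell^r=\HH^2(J,\mu_{\ell^r})$. If $\ell=p$, then $\HH^i(J,\mu_p)=0$ for $i\neq2$.
\end{lemma}
\begin{proof}
By the Kummer sequence, $\HH^1(J,\mu_\ell)=0$ and $\HH^2(J,\mu_\ell)$ is finite. For $\ell\ne p$, Poincar\'e duality gives the perfectness and $\HH^3(J,\mu_\ell)=0$.

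For $\ell=p$, use Milne's duality \cite{Mil76}, \S2. The $\HH^i(J,\mu_p)$ are the points of perfect algebraic groups, with identity components $U^i$ and component groups $D^i$. Here $U^i$ is dual to $U^{5-i}$, and $D^i$ is dual to $D^{4-i}$. We have $U^i=0$ for $i\le2$ and $D^i=0$ for $i\le1$, so only $D^2$ survives.

In both cases, the vanishing of $\HH^1$ and $\HH^3$ gives the assertions on $\Lambda(J)$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Assume that $\Sha(E/K)[\ell]$ is finite. Let $L/K$ be a rational extension which is cyclic of degree $\ell$, with group $G=\langle\sigma\rangle$. Assume that $E$ has good reduction at the ramified places, and that this reduction is ordinary if $\ell=p$. Let $\varphi\colon J'\to J$ be the base change of $J$ to the projective line with function field $L$; it is the elliptic surface of $E_L$.
\begin{enumerate}
\item[(a)] The group $\Sha(E/L)[\ell]$ is finite.
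\item[(b)] If $y\in\HH^2(J,\mu_\ell)$ and $y\cdot F=0$, then $\varphi^*y\in(1-\sigma)\HH^2(J',\mu_\ell)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We may assume $\ell=p$. An $\F_p[G]$-module with finitely many invariants is finite, since $1-\sigma$ is nilpotent. Let $A\subseteq\HH^1(K,E)$ be the preimage of $\Sha(E/L)[p]^G$. As $\HH^2(G,E(L))$ is finite, $A$ maps onto a subgroup of finite index. So it suffices to show that $A$ is finite.

By corestriction, $p^2A=0$. Hence the kernel of
\[
 A\to\bigoplus_{v\text{ ramified}}\HH^1(G,E(L_w)),\qquad w\mid v,
\]
lies in the finite group $\Sha(E/K)[p^2]$. At a ramified place the formal group of $E$ is isomorphic to $\hat\G_m$ over $\Ocal_v$. Thus $E(L_w)$ is an extension of the trivial $G$-module $E_v(k)$ by $1+\mathfrak m_w$. Now $\HH^1(G,E_v(k))=\Z/p$, and $\HH^1(G,1+\mathfrak m_w)=\HH^1(G,\Ocal_w^\times)=\Z/p$ by Hilbert's Theorem 90. This proves (a).

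(b) \textbf{Step 1: A class $y'\in\HH^2(J,\mu_\ell)$ with $\varphi^*y'=0$ vanishes on the generic fibre.} Choose a ramified place $v$. For $R=K,L,K_v,\Ocal_v$, the higher direct images of $\G_m$ under $E_R\to\operatorname{Spec}R$ vanish in degrees $\ge2$ by \cite{Gro68}, (3.2) and (5.8), and $\Br(R)=0$. This gives a functorial decomposition
\[
 \HH^2(E_R,\mu_\ell)=\HH^1(R,E[\ell])\oplus\Z/\ell .
\]
The second component of $y'$ is $0$, because it is $0$ over $L$. The first is an $E[\ell]$-torsor $T$ over $K$ which has an $L$-point and extends over $\Ocal_v$.

The group scheme $E[\ell]$ over $\Ocal_v$ is \'etale, or an extension of an \'etale group by $\mu_p$. Since $\Ocal_v$ is strictly Henselian, the absolute Galois group of $K_v$ therefore acts trivially on the geometric points of $T$. It surjects onto $G$, so $T(L)=T(K)$ and $T$ is trivial. Applied to the trivial torsor, the same argument gives $E(L)[\ell]=E(K)[\ell]$.

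\textbf{Step 2: Such a class is a multiple of $F$.} Since $\Br(J)\to\Br(E)$ is injective, Step~1 shows that $y'$ is the class of a vertical divisor $D$. We have $\varphi^*D=\ell D'$ in $\Pic(J')$. The restriction of $D'$ to $E_L$ is an $\ell$-torsion point, so it comes from some $D''\in\Pic(J)$. Replacing $(D,D')$ by $(D-\ell D'',D'-\varphi^*D'')$, we may assume that $D'$ is vertical too.

The group of vertical classes modulo $\Z F$ is a direct sum of free Abelian groups indexed by $B$. Each bad place splits in $L$, so $\varphi^*$ embeds this group diagonally into its $\ell$-th power. Hence $D$ is divisible by $\ell$ modulo $\Z F$.

\textbf{Step 3: Conclusion.} By (a) and Lemma~\ref{lem:lattice}, the pairings on $J$ and $J'$ are perfect. The norm $\varphi_*$ is adjoint to $\varphi^*$ by the projection formula. So Step~2 shows that $y=\varphi_*\eta$ for some $\eta$. Then $\varphi^*y=N\eta=(\sigma-1)^{\ell-1}\eta$.
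\end{proof}

\begin{lemma}\label{lem:twist}
Let $p$ be odd and $\Sha(E/K)[p]$ finite. Let $s_0\in k$ be a place of good reduction or a pole of $j(E)$. For $b\in k$, let $E_b$ be the quadratic twist of $E$ by $(t-s_0)(t-b)$. Then $\Sha(E_b/K)[p]$ is finite for all but finitely many $b$.
\end{lemma}
\begin{proof}
The group $\Br(J)[p]$ is finite if and only if $\HH^2(J,W\Ocal_J)$ is finitely generated over $W(k)$, see \cite{IR83}, IV.3.3. This module is the Cartier module of the formal Brauer group $\widehat{\Br}(J)$ by \cite{AM77}, II.4.3. So the condition means that $\widehat{\Br}(J)$ has finite height.

Let $R$ be a $k$-algebra and $\Ecal$ a Weierstrass curve over $\PP^1_R$ whose Lie algebra has negative degree. Let $\hat\Ecal$ be its formal group. On nilpotent $R$-algebras $\mathfrak n$, consider the functor
\[
 \Phi(\Ecal)\colon\mathfrak n\mapsto\HH^1\big(\PP^1_R,\hat\Ecal(\Ocal\otimes_R\mathfrak n)\big).
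\]
The cohomology of $\Lie\Ecal$ is locally free and concentrated in degree $1$. Hence $\Phi(\Ecal)$ is a formal Lie group over $R$ and commutes with base change, as in \cite{AM77}, II.2. If $R=k$ and $\Ecal$ is the minimal Weierstrass model of $E$, the Leray spectral sequence gives $\Phi(\Ecal)=\widehat{\Br}(J)$.

Finite height is an open condition on $\operatorname{Spec}R$, since the length of the kernel of $p$ is upper semicontinuous. So it suffices to find a Weierstrass curve $\Ecal_b$ over $\PP^1_{k[b]}$ which is the minimal model of $E_b$ for general $b$, and such that $\Phi(\Ecal_{s_0})$ has finite height. Write the minimal model $\Ecal$ of $E$ as $y^2=x^3+a_2x^2+a_4x+a_6$, and put
\[
 \Ecal_b\colon\ y^2=x^3+d\,a_2x^2+d^2a_4x+d^3a_6
\]
with $d$ as follows.

If the reduction at $s_0$ is good or multiplicative, let $d=(t-s_0)(t-b)\in\HH^0(\PP^1,\Ocal(2))$. The equation is minimal for $b\notin B\cup\{s_0\}$. For $b=s_0$ it is the equation of $\Ecal$, rescaled by $t-s_0$. Thus the sheaf of $\mathfrak n$-valued points of its formal group is the kernel of the reduction of $\hat\Ecal$ at $t=s_0$. Consequently $\Phi(\Ecal_{s_0})$ is an extension of $\Phi(\Ecal)$ by the formal group of the fibre of $\Ecal$ at $s_0$. The latter has height $1$ or $2$.

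Otherwise $E$ is, over $K_{s_0}$, a ramified quadratic twist of a Tate curve. After a translation of $x$, we then have $(t-s_0)^i\mid a_{2i}$. Let $d=(t-b)/(t-s_0)$. The equation is minimal for $b\notin B$, and $\Ecal_{s_0}=\Ecal$.
\end{proof}

\begin{remark}\label{rem:general}
The proof shows that, for odd $p$, the finiteness of $\Sha(E/K)[p]$ is an open condition on minimal Weierstrass equations with given $\chi(\Ocal_J)$. It holds for rational elliptic surfaces, and a twist at two good places raises $\chi(\Ocal_J)$ by one. So it holds on a dense open set for every $\chi(\Ocal_J)\geq1$.
\end{remark}

\begin{definition}
We call $E/K$ \textup{\textbf{prepared}} if it has a place of multiplicative reduction, if $|B|\ge3$, and if $n$ is odd.
\end{definition}

\begin{lemma}\label{lem:prepare}
There is a rational extension $K'/K$ over which $E$ is prepared. If $p$ is odd and $\Sha(E/K)[p]$ is finite, we can choose it with $\Sha(E/K')[p]$ finite.
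\end{lemma}
\begin{proof}
Let $s_0$ be a pole of $j(E)$; we may assume $s_0\ne\infty$. Over $K_{s_0}$, the curve $E$ is a quadratic twist of a Tate curve. For odd $p$, a double cover branched at $s_0$ and at a general point produces a multiplicative place. For $p=2$, write the required separable local extension as $t-s_0=g(u)$ with $g\in k[[u]]$. By Hensel's lemma, a long enough truncation of $g$ defines the same local extension. It also defines a rational extension of $K$.

So assume that $s_0$ is multiplicative. The Euler characteristic formula gives $n\ge4$, so there is a second bad place. Take a rational quadratic extension ramified at $s_0$ and at no other bad place: for odd $p$ as before, and for $p=2$ the extension $u^2+u=1/(t-s_0)$. The new conductor has degree $2n-1$, and there are at least three bad places.

For odd $p$ we used only the double covers of Lemma~\ref{lem:twist}. Over such a cover, the $p$-torsion of $\Sha$ is $\Sha(E/K)[p]\oplus\Sha(E_b/K)[p]$. This gives the last assertion.
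\end{proof}

\section{Monodromy of cyclic covers of genus zero}

The goal of this section is Proposition~\ref{prop:open}. Throughout, $E$ is prepared and $s_0\in B$ is a multiplicative place. We fix a prime $\ell$. If $\ell=p$, we assume that $p$ is odd and that $\Sha(E/K)[p]$ is finite.

\subsection{The families}\label{sec:families}

Choose $t$ with $\infty\notin B$. If $\ell=p$, we require in addition that $E$ has ordinary reduction at $\infty$ and that $B\subset k$ is linearly independent over $\F_p$. This is achieved by replacing $t$ with $1/(t-\alpha)$ for a general $\alpha\in k$, because the rational functions $\alpha\mapsto 1/(s-\alpha)$, $s\in B$, are linearly independent.

Let $k_0\subset k$ be a finite field over which $J$, the points of $B$ and the components of the singular fibres are defined. If $\ell\ne p$, let it contain a primitive $\ell$-th root of unity $\zeta$. We define a $k_0$-variety $\tilde S$, a family of covers $\PP^1_z\times\tilde S\to\PP^1_t$, and automorphisms $\sigma,\iota$ of its source:
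\[
\begin{array}{c|c|c|c|c}
 &\tilde S&\text{cover}&\sigma&\iota\\ \hline
 \ell\ne p&\{(a,b)\in(\A^1\setminus B)^2: a\ne b\}&z^\ell=(t-a)/(t-b)&z\mapsto\zeta z&(a,b,z)\mapsto(b,a,1/z)\\
 \ell=p&\{c\in\G_m\}&z^p-z=ct&z\mapsto z+1&(c,z)\mapsto(-c,-z)
\end{array}
\]
The involution $\iota$ acts freely on $\tilde S$, and $\iota\sigma\iota=\sigma^{-1}$. Pull $J$ back to $\PP^1_z\times\tilde S$. For odd $\ell$, divide by $\iota$ and put $S=\tilde S/\iota$. For $\ell=2$, put $S=\tilde S$. We obtain a smooth projective family
\[
 f\colon\Jcal\to S .
\]
Proposition~\ref{prop:cyclic} applies to its fibre over every $k$-point.

The components of the fibres of the elliptic fibrations span a local subsystem $\Theta$ of $\R^2f_*\Q_\lambda(1)$. The intersection form is non-degenerate on $\Theta\cap\ker N$, which is spanned by a negative definite lattice. Put
\[
 \Hcal_\lambda=\ker N\cap\Theta^\perp,\qquad\text{so that}\qquad\ker N=\Hcal_\lambda\oplus(\Theta\cap\ker N).
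\]
Over $\tilde S$ we have $\Hcal_\lambda\otimes\overline\Q_\lambda=\bigoplus_{\chi\ne1}\Hcal_\chi$, where $\chi$ runs through the characters of $\langle\sigma\rangle$. The sheaf $\Hcal_{\chi^{-1}}$ is dual to $\Hcal_\chi$. For odd $\ell$, let $\mathfrak X$ be a set of representatives for the non-trivial characters modulo inversion.

\subsection{Monodromy away from $p$}

\begin{proposition}\label{prop:lambda}
Each $\Hcal_\chi$ has rank $n$. The Zariski closure of the geometric monodromy of $\Hcal_\lambda$ on $\tilde S$ contains $\prod_{\chi\in\mathfrak X}\SL(\Hcal_\chi)$ if $\ell$ is odd, and $\SO(\Hcal_\lambda)$ if $\ell=2$.
\end{proposition}
\begin{proof}
We work over $k$. Let $V$ be the middle extension of $\R^1\pi_*\overline\Q_\lambda$. It is irreducible of rank $2$ by \cite{Del80}, 3.5.5. Write $a_s$ for the Artin conductor at $s$, so that $\sum_sa_s(V)=n$. By the Leray spectral sequence, the stalks of $\Hcal_\chi$ are the groups $\HH^1(\PP^1,j_*(V\otimes\Lcal))$. Here $\Lcal$ is the rank one sheaf attached to $\chi$ and the cover, and $j$ is the inclusion of the open set where both factors are lisse.

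\textbf{Step 1: Local monodromy.} We use stationary phase, see \cite{Lau87}, 2.3--2.4 and \cite{Kat90}, 7.3--7.5. Let $\psi$ be a non-trivial character of $\F_p$. Since $V$ is unramified at $\infty$, its Fourier transform $\Fcal_\psi$ is irreducible and lisse of rank $n$ on $\G_m$, and has the following properties.
\begin{enumerate}
\item[(i)] The inertia group at $0$ acts unipotently, with invariants of codimension $2$.
\item[(ii)] At $\infty$ one has $\Fcal_\psi=\bigoplus_{s\in B}\Lcal_\psi(sc)\otimes N_s$. Here $N_s$ is the local Fourier transform of $V/V^{I_s}$; it has rank $a_s(V)$ and slopes $<1$. In particular, $N_{s_0}$ is the trivial character.
\end{enumerate}

Let $\ell=p$. Then the $\Hcal_\chi$ are the $\Fcal_\psi$. Let $P$ be the ramification subgroup at $\infty$ with upper index $1$. It acts trivially on the $N_s$. The map $s\mapsto\Lcal_\psi(sc)|_P$ is an injective homomorphism on $k$, so the characters of $P$ belonging to $s\in B$ are linearly independent. Hence some $\tau\in P$ acts non-trivially on the line with index $s_0$ and trivially on the other summands.

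Let $\ell\ne p$. Fix $b$, use the coordinate $1/(t-b)$, and let $a$ vary. Up to a character of finite order, $\Hcal_\chi$ becomes the middle convolution $\Mcal_\chi$ of $V$ with a Kummer sheaf $\Lcal_\chi$. Its Fourier transform is the middle extension of $\Fcal_\psi\otimes\Lcal_{\chi^{-1}}$, see \cite{Kat96}, 2.8 and 2.10. So $\Mcal_\chi$ is irreducible of rank $n$. Reading (i) and (ii) backwards gives the following.
\begin{itemize}
\item One has $a_s(\Mcal_\chi)=a_s(V)$ for all finite $s$.
\item A generator $\tau$ of the tame inertia at $s_0$ acts as a pseudo-reflection with eigenvalue $\Lcal_\chi(\tau)$.
\item At $\infty$, $\Mcal_\chi$ is the product of a character of finite order and a non-trivial unipotent representation.
\end{itemize}

In both cases we have irreducible representations $\rho_\chi$ of dimension $n$ of the fundamental group $\Pi$ of a curve. Each image contains a non-trivial unipotent element. The element $\rho_\chi(\tau)$ is diagonalisable with eigenvalues $1,\dots,1,\zeta_\chi$, where $\chi\mapsto\zeta_\chi$ is an injective homomorphism. It suffices to prove the assertion for these representations.

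\textbf{Step 2: The derived group $D$ of the identity component of the Zariski closure of $\rho_\chi(\Pi)$ has only one isotypic component.} The group $D$ is semisimple and non-trivial. The group $\Pi$ permutes the isotypic components transitively. Say there are $m$ of them, of dimension $\delta$. Then $\delta\ge2$ and $n=m\delta$. Scalars, unipotent elements and pseudo-reflections preserve each component. Let $\rho'$ be the permutation representation on the components.

If $\ell\ne p$, then $\rho'$ is unramified at $\infty$ and at $s_0$. The conductor formula for induced representations gives $\delta\, a_s(\rho')\le a_s(\rho_\chi)$. By the Hurwitz formula,
\[
 2m-2\le\sum_{s\in B\setminus\{s_0\}}a_s(\rho')\le\frac{n-1}{\delta}<m .
\]
So $m=1$.

If $\ell=p$, then $\rho'$ is lisse on $\A^1$ with slopes $\le1$ at $\infty$. A non-trivial irreducible lisse sheaf on $\A^1$ has Euler characteristic $\le0$, so its Swan conductor is at least its rank. Therefore the non-trivial constituents of $\rho'$ have all slopes equal to $1$, and $P$ is transitive on the components.

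Suppose $m>1$. As $P$ acts through an Abelian group, $\rho_\chi|_P$ is invariant under the twist by a non-trivial character. Thus $B+\alpha=B$ for some $\alpha\ne0$. Since $|B|\ge3$, there are $s\in B$ and $s'\in B\setminus\{s,s+\alpha\}$. Then $(s+\alpha)-s=(s'+\alpha)-s'$ is a non-trivial linear relation in $B$, a contradiction.

\textbf{Step 3: Conclusion.} By Step~2, the space of $\rho_\chi$ is a tensor product of an irreducible representation of $D$ and a multiplicity space, and $\Pi$ acts by Kronecker products. A Kronecker product of two matrices of size $\ge2$ cannot have eigenvalues $1,\dots,1,\zeta_\chi$. So $D$ acts irreducibly.

By \cite{Kat90}, Theorem~1.5, an irreducible connected semisimple subgroup of $\GL_n$ normalised by a pseudo-reflection is $\SL_n$ if the determinant of the latter is not $\pm1$, and is $\SL_n$ or $\SO_n$ if the determinant is $-1$. For $\ell=2$ there is an invariant symmetric form, so $D=\SO_n$. For odd $\ell$ we get $D=\SL_n$.

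Finally, let $\chi\ne\chi'$ be in $\mathfrak X$. The eigenvalues of $\tau$ show that $\rho_{\chi'}$ is not a twist of $\rho_\chi$ or of its dual by a character. The Goursat-Kolchin-Ribet criterion (\cite{Kat90}, Proposition~1.8.2) gives the full product.
\end{proof}

\subsection{Monodromy on flat cohomology}

\begin{lemma}\label{lem:lisse}
After replacing $S$ by a dense open subset, the lattices $\Lambda(\Jcal_{\bar s})$ are the stalks of a lisse $\Z_\ell$-sheaf on $S$.
\end{lemma}
\begin{proof}
For $\ell\ne p$ this is smooth proper base change. For $\ell=p$, pull $f$ back to the perfection of $S$; this does not change the \'etale site. Let $\nu_r$ be the \'etale sheaf $\G_m/p^r$. On the geometric fibres, $\HH^i(\nu_r)=\HH^{i+1}(\mu_{p^r})$. By \cite{Mil76}, \S1, there is an exact sequence
\[
 0\to\nu_1\to\Omega^1_{\mathrm{closed}}\xrightarrow{1-C}\Omega^1\to0 ,
\]
where $C$ is the Cartier operator.

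Shrink $S$ so that the higher direct images of the last two sheaves are locally free and commute with base change. Then $1-C$ induces homomorphisms $u_i$ of perfect vector groups. By Proposition~\ref{prop:cyclic}\,(a) and Lemma~\ref{lem:lattice}, the $u_i$ have finite kernels and cokernels at all closed points. So they are fibrewise isogenies. After shrinking again, they are finite \'etale and surjective.

Hence $\R^if_*\nu_1=\ker u_i$ is finite locally constant and commutes with base change to geometric points. The exact sequences $0\to\nu_1\to\nu_{r+1}\to\nu_r\to0$ give the same for all $\nu_r$, on the same open set.
\end{proof}

Shrink $S$ and $\tilde S$ accordingly, and fix a base point in $\tilde S(k)$. Put $\Gamma=\pi_1(S)$ and $\tilde\Gamma=\pi_1(\tilde S)$, and let $\Lambda$ be the stalk of the lisse sheaf. As before, let $\Theta\subset\Lambda\otimes\Q$ be the span of the vertical classes, and put
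\[
 W=\ker N\cap\Theta^\perp\subset\Lambda\otimes\Q .
\]
For $\ell=p$ the $\Gamma$-invariant pairing is the one induced by the crystalline cup product under
\begin{equation}\label{eq:illusie}
 \Lambda(\Jcal_{\bar s})\otimes\Q=\big(\HH^2_{\mathrm{crys}}(\Jcal_{\bar s})\otimes\Q\big)^{\mathrm{Frob}=p},
\end{equation}
see \cite{Ill79}, II.5.5.

The space $W$ is a vector space over the field $M=\Q_\ell[\sigma]/(N)$. Let $M^+$ be the fixed field of the involution $\sigma\mapsto\sigma^{-1}$. The cup product on $W$ is $\operatorname{Tr}_{M/\Q_\ell}\circ h$ for a unique non-degenerate Hermitian form $h$. The group $\tilde\Gamma$ acts by unitary maps. Every $\gamma\in\Gamma\setminus\tilde\Gamma$ acts antilinearly, with $h(\gamma v,\gamma w)=\overline{h(v,w)}$. For $\ell=2$ we have $M=M^+=\Q_2$, and $\SU(W)$ means $\SO(W)$.

\begin{proposition}\label{prop:open}
The dimension of $W$ over $M$ is odd, and the image of $\tilde\Gamma$ in $\GL(W)$ contains an open subgroup of $\SU(W)$.
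\end{proposition}
\begin{proof}
Regard $\SU(W)$ as a semisimple algebraic group over $\Q_\ell$. A linear Lie algebra and its algebraic hull have the same derived algebra (\cite{Bor91}, 7.9). So for the second assertion it suffices to show that the Zariski closure of the image of $\tilde\Gamma$ contains $\SU(W)$. For $\ell\ne p$, both assertions follow from Proposition~\ref{prop:lambda} with $\lambda=\ell$, since $n$ is odd. Let $\ell=p$.

\textbf{Step 1: The isocrystal.} Let $\Hcal$ be the summand $\ker N\cap\Theta^\perp$ of the second relative crystalline cohomology of $\Jcal$ over the curve $\tilde S$, Tate twisted once. It comes from an overconvergent $F$-isocrystal $\Hcal^\dagger$ by \cite{MT04} and \cite{Ked04}. By \cite{KM74}, it has the same characteristic polynomials of Frobenius as $\Hcal_\lambda$.

Shrinking $\tilde S$ does not change the image of $\tilde\Gamma$. So we may assume that the slopes are constant, and then $\Hcal$ has a slope filtration \cite{Kat79}. Unit-root $F$-isocrystals are equivalent to $p$-adic representations of $\tilde\Gamma$ \cite{Cre87}. By \eqref{eq:illusie} at the geometric generic point, $\gr^0\Hcal$ corresponds to $W$.

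The cup product pairs $\gr^\mu\Hcal$ with $\gr^{-\mu}\Hcal$. All these pieces have rank divisible by $p-1$, because they carry an action of the totally ramified field $M$. From
\[
 (p-1)n=(p-1)\dim_MW+2\sum_{\mu>0}\rk\gr^\mu\Hcal
\]
we see that $\dim_MW$ is odd.

\textbf{Step 2: The overconvergent monodromy.} Extend the coefficients to $\overline\Q_p$ and decompose $\Hcal^\dagger=\bigoplus\Hcal^\dagger_\chi$. By duality, its arithmetic monodromy group lies in $\prod_{\chi\in\mathfrak X}\GL(\Hcal^\dagger_\chi)$.

In a compatible system of semisimple lisse sheaves and overconvergent $F$-isocrystals, the identity component of the arithmetic monodromy group is independent of the place (\cite{DA20}, Theorem~1.2.1). Apply this to the semisimplifications. By Proposition~\ref{prop:lambda} and a comparison of dimensions, the group of $\Hcal^\dagger$ contains $\prod_{\chi\in\mathfrak X}\SL(\Hcal^\dagger_\chi)$. So does the monodromy group of the underlying isocrystal, which is a normal subgroup with commutative quotient (\cite{DA20}, Appendix~A).

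\textbf{Step 3: The slope zero part.} By \cite{DA23}, Theorem~1.1.1, the monodromy group of the convergent isocrystal $\Hcal$ is the stabiliser of the slope filtration in that of $\Hcal^\dagger$. Its image on $\gr^0\Hcal$ therefore contains $\prod_{\chi\in\mathfrak X}\SL(\gr^0\Hcal_\chi)$. This image lies in the Tannaka group of the unit-root $F$-isocrystal $\gr^0\Hcal$, which is the Zariski closure of the image of $\tilde\Gamma$.
\end{proof}

\section{The Tate-Shafarevich group}

In sections~4.1 and~4.2 we keep the assumptions of section~3. Put $e=2$ if $\ell$ is odd, and $e=1$ if $\ell=2$.

\subsection{Frobenius elements with a prescribed fixed line}

\begin{proposition}\label{prop:frobenius}
Let $Y\subset W$ be a $\Gamma$-stable coset of a $\Z_\ell$-lattice. There is a non-empty open set $\Omega\subseteq\Gamma$, disjoint from $\tilde\Gamma$ if $\ell$ is odd, such that for every $\gamma\in\Omega$ the $M$-linear map $\gamma^e$ has $1$ as a simple eigenvalue and its eigenline meets $Y$.
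\end{proposition}
\begin{proof}
\textbf{Step 1: Parity.} Let $\ell$ be odd and $\gamma\notin\tilde\Gamma$. The form $\beta(v,w)=h(v,\gamma w)$ is $M$-bilinear, and
\[
 \beta(w,v)=\overline{h(\gamma v,w)}=h(\gamma^2v,\gamma w)=\beta(\gamma^2v,w).
\]
So $\ker(\gamma^2-1)$ is the radical of the alternating form $\beta(v,w)-\beta(w,v)$. Since $\dim_MW$ is odd, this kernel has odd dimension. For $\ell=2$, every element of $\SO(W)$ has the eigenvalue $1$.

\textbf{Step 2: An element of finite order.} For $\ell=2$, put $\gamma_0=1$. For odd $\ell$, take any element outside $\tilde\Gamma$, and let $\gamma_0$ be its $2$-primary component in the procyclic group that it generates. Then $\gamma_0\notin\tilde\Gamma$. The image of $\Gamma$ in $\GL(W)$ has an open pro-$\ell$ subgroup, so $\gamma_0$ acts on $W$ with finite $2$-power order.

Let $R=\ker(\gamma_0-1)$ and $W_0=\ker(\gamma_0^e-1)$. The subspace $W_0$ is non-degenerate and equals $R\otimes_{M^+}M$. The form $h$ makes $R$ a non-degenerate quadratic space of odd dimension over $M^+$.

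The order of $\gamma_0$ on $W$ is an $\ell$-adic unit, so the average of an element of $Y$ over its orbit lies in $R\cap Y$. As this set is open in $R$, it contains an anisotropic vector $w_0$.

\textbf{Step 3: Perturbation.} The complement $w_0^\perp\subset R$ has even dimension, so it has an invertible skew-adjoint operator $A$. Extend $A$ by zero on $w_0$, then $M$-linearly to $W_0$, and by zero on $W_0^\perp$. For small $\varepsilon\in\Q_\ell^\times$, the operator
\[
 g=(1+\varepsilon A)(1-\varepsilon A)^{-1}
\]
lies in $\SU(W)$ and commutes with $\gamma_0$. By Proposition~\ref{prop:open}, it is the image of some $\tilde g\in\tilde\Gamma$. Put $\gamma_1=\tilde g\gamma_0$.

On $W_0^\perp$ we have $\gamma_1^e=\gamma_0^e$, which does not have the eigenvalue $1$. On $W_0$ we have $\gamma_1^e=g^e$, which has $1$ as a simple eigenvalue, with eigenvector $w_0$.

For $\gamma$ close to $\gamma_1$, the map $\gamma^e$ has exactly one eigenvalue close to $1$, and by Step~1 this eigenvalue is $1$. Its eigenprojector depends continuously on $\gamma$, so it maps $w_0$ into the open set $Y$. We take for $\Omega$ a small neighbourhood of $\gamma_1$.
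\end{proof}

\subsection{Heegner points}

\begin{theorem}[Qiu]\label{thm:qiu}
Let $E_0$ be a non-isotrivial elliptic curve over a global function field $K_0$.
\begin{enumerate}
\item[(a)] If $L(E_0/K_0,s)$ has a simple zero at $s=1$, then $E_0(K_0)$ is infinite.
\item[(b)] Let $L_1/K_0$ be dihedral of degree $2\ell$ with $\ell$ odd, let $K_1$ be its quadratic subfield, and let $\chi\ne1$ be a character of $\Gal(L_1/K_1)$. Assume that some place of multiplicative reduction is inert in $K_1$ and unramified in $L_1$. If $L(E_0/K_1,\chi,s)$ has a simple zero at $s=1$, then $\chi$ occurs in $E_0(L_1)\otimes\mathbf C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) See \cite{Qiu22}, Theorem~1.2.2.

(b) This is a case of the Gross-Zagier-Zhang formula, \cite{Qiu22}, Theorem~1.2.1, which holds in every characteristic. We check its hypotheses. Since $L_1/K_0$ is dihedral, $\chi$ is trivial on the id\`eles of $K_0$. The root number is $-1$, so the set $\Sigma$ of places of $K_0$ where the local root number differs from $\chi_v(-1)$ has odd cardinality. The given place lies in $\Sigma$, because there $\chi$ is trivial and $E_0$ becomes a Tate curve over $K_1$.

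Take this place as $\infty$, and take the incoherent quaternion algebra ramified at $\Sigma$. Then $E_0$ is modular (\emph{loc.\ cit.}, 1.2.4), and the local periods are non-zero by the theorem of Tunnell and Saito. The formula shows that the $\chi$-component of some CM point has non-zero height.
\end{proof}

\begin{lemma}\label{lem:algebraic}
Let $\bar s$ be a $k$-point over a closed point of $S$ whose Frobenius element $\gamma$ lies in $\Omega$, for a suitable path to the base point. Let $L/K$ be the corresponding cyclic extension. Then the line $\ker(\gamma^e-1)\subset W$ lies in $\Pic(\Jcal_{\bar s})\otimes\Q_\ell$, and $E(L)$ is infinite.
\end{lemma}
\begin{proof}
Let $\F_q$ be the residue field of the closed point, and put $K_0=\F_q(t)$ and $K_1=\F_{q^e}(t)$. The cover is defined by a cyclic extension $L_1=K_1(z)$ of $K_1$.

Compare the zeta functions of the two elliptic surfaces over $\F_{q^e}$, as in \cite{Tat66}, \S4. The order of $L(E/L_1,s)/L(E/K_1,s)$ at $s=1$ is the multiplicity of the eigenvalue $1$ of $\gamma^e$ on the $\Q_\ell$-vector space $W$. For $\ell=p$ this uses \cite{KM74} and \eqref{eq:illusie}: the eigenvalues on $W$ are those eigenvalues on $\Hcal$ which are $p$-adic units. So the order is $\ell-1$. The $\ell-1$ factors $L(E/K_1,\chi,s)$ with $\chi\ne1$ are Galois conjugate polynomials in $q^{-s}$. Hence each has a simple zero.

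For $\ell=2$, apply Theorem~\ref{thm:qiu}\,(a) to the twist of $E$ by $L_1/K_1$. For odd $\ell$, our point is inert in $\tilde S$, so $\iota$ makes $L_1/K_0$ dihedral. The place $s_0$ has degree $1$, so it is inert in $K_1$, and it is unramified in $L_1$. Thus Theorem~\ref{thm:qiu}\,(b) applies.

In both cases, $\ker N$ is non-zero on $E(L_1)\otimes\Q$. The space $E(L)\otimes\Q$ is the quotient of $\Pic(\Jcal_{\bar s})\otimes\Q$ by the zero section and the vertical classes \cite{Shi90}. So we obtain a non-zero divisor class in $W$ fixed by $\gamma^e$. Its translates under $\sigma$ span the line.
\end{proof}

\subsection{Splitting by rational extensions}

\begin{theorem}\label{thm:prime}
Let $E/K$ be prepared and $\xi\in\Sha(E/K)[\ell]$. If $\ell=p$, assume that $p$ is odd and that $\Sha(E/K)[p]$ is finite. Then there is a rational extension $L/K$, cyclic of degree $\ell$, such that $\xi_L=0$, the group $E(L)$ is infinite, and $\Sha(E/L)[\ell]$ is finite.
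\end{theorem}
\begin{proof}
Lift $\xi\in\Br(J)[\ell]$ to a class $y\in\HH^2(J,\mu_\ell)$. Adding a multiple of $O$, we may assume $y\cdot F=0$. Choose the field $k_0$ of section~\ref{sec:families} so large that $y$ is defined over it. Then the pull-back $\varphi^*y\in\Lambda/\ell$ is $\Gamma$-invariant. Let $x\in\ell^{-1}\Lambda$ be such that $\ell x$ reduces to $\varphi^*y$, and put
\[
 Y=W\cap(x+\Lambda+\Theta).
\]
By Proposition~\ref{prop:cyclic}\,(b), we can choose $x$ in the image of $1-\sigma$, which is $W\oplus(\Theta\cap\ker N)$. So $Y$ is not empty. Since $W\cap\Theta=0$, it is a $\Gamma$-stable coset of a lattice in $W$.

Let $\Omega$ be as in Proposition~\ref{prop:frobenius}. By Chebotarev's theorem \cite{Ser65}, it contains a Frobenius element of some closed point of $S$. Let $\bar s$ and $L$ be as in Lemma~\ref{lem:algebraic}. Then $E(L)$ is infinite, and $Y$ meets $\Pic(\Jcal_{\bar s})\otimes\Q_\ell$. As $\Theta$ is spanned by divisor classes,
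\[
 x\in\Lambda+\Pic(\Jcal_{\bar s})\otimes\Q_\ell .
\]
The Kummer map $\Lambda\otimes\Q_\ell/\Z_\ell\to\Br(\Jcal_{\bar s})$ kills the right hand side and sends $x$ to $\xi_L$. So $\xi_L=0$. The last assertion is Proposition~\ref{prop:cyclic}\,(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the order $m$ of $\xi$. If $m=1$, apply Lemma~\ref{lem:prepare} and then Theorem~\ref{thm:prime} with any $\ell\ne p$.

Let $m>1$. Take $\ell=p$ if $p\mid m$, and any prime divisor of $m$ otherwise. By Lemma~\ref{lem:prepare} and Theorem~\ref{thm:prime}, there is a rational extension which kills $(m/\ell)\xi$. If $\ell=p$, it preserves the finiteness of the $p$-torsion of $\Sha$. Over this extension the order of $\xi$ divides $m/\ell$, and (a) or (b) still holds. This proves the first assertion.

Let $X$ be the surface attached to $\xi$. Its generic fibre has infinitely many $L$-points. Each lies on a rational multisection, and a given multisection accounts for only finitely many of them.
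\end{proof}

\begin{remark}
If $\xi\ne0$ in Theorem~\ref{thm:prime}, the multisections have degree $\ell$, which is the least possible degree.
\end{remark}

\subsection{Surfaces with multiple fibres}

\begin{corollary}\label{cor:multiple}
Let $X\to C$ be a non-isotrivial elliptic surface over $k$ which has a multisection of degree prime to $p$. Let $m_1,\dots,m_r$ be the multiplicities of its multiple fibres. The following are equivalent:
\begin{enumerate}
\item[1.] $X$ contains infinitely many rational curves.
\item[2.] $X$ has a rational multisection.
\item[3.] $C\cong\PP^1$ and $\sum_i(1-1/m_i)<2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $m_i$ and the order of the generic fibre as a torsor divide the degree of every multisection. So they are prime to $p$.

The implication $1\Rightarrow2$ holds because only finitely many rational curves are vertical.

For $2\Rightarrow3$, a rational multisection gives a finite map $\PP^1\to C$ whose ramification indices over the $i$-th multiple fibre are divisible by $m_i$. The same is true for its separable part, and we apply the Hurwitz formula.

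For $3\Rightarrow1$, either $r\le2$, or the multiplicities are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The quotient of $\PP^1$ by a cyclic, dihedral, tetrahedral, octahedral or icosahedral group of order prime to $p$ gives a cover $\PP^1\to C$ whose ramification indices over the $i$-th multiple fibre are divisible by $m_i$.

Over this cover the torsor is everywhere locally trivial. Indeed, near a fibre of multiplicity $m$, the normalised base change along the tame local extension of degree $m$ is \'etale over the original surface. It is thus regular, and the multiplicities of the components of its special fibre have no common factor. So its generic fibre has a divisor of degree $1$, hence a point. Now apply Theorem~\ref{thm:main}\,(b).
\end{proof}

\begin{remark}
Condition 3 holds for all elliptic surfaces over $\PP^1$ with at most two multiple fibres, in particular for Dolgachev surfaces. If a non-isotrivial elliptic surface over a number field satisfies condition~3 geometrically, then Corollary~\ref{cor:multiple} applies to all but finitely many of its reductions. These contain infinitely many rational curves.
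\end{remark}

{\small
\begin{thebibliography}{CGL22}

\bibitem[AM77]{AM77} \textsc{Artin}, M. and \textsc{Mazur}, B.: \emph{Formal groups arising from algebraic varieties.} Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ \textbf{10} (1977).

\bibitem[BT00]{BT00} \textsc{Bogomolov}, F. and \textsc{Tschinkel}, Yu.: \emph{Density of rational points on elliptic K3 surfaces.} Asian J.\ Math.\ \textbf{4} (2000).

\bibitem[BT05]{BT05} \textsc{Bogomolov}, F. and \textsc{Tschinkel}, Yu.: \emph{Rational curves and points on K3 surfaces.} Amer.\ J.\ Math.\ \textbf{127} (2005).

\bibitem[Bor91]{Bor91} \textsc{Borel}, A.: \emph{Linear algebraic groups.} Second edition, Springer 1991.

\bibitem[CGL22]{CGL22} \textsc{Chen}, X.; \textsc{Gounelas}, F. and \textsc{Liedtke}, C.: \emph{Curves on K3 surfaces.} Duke Math.\ J.\ \textbf{171} (2022).

\bibitem[CW08]{CW08} \textsc{\c{C}iperiani}, M. and \textsc{Wiles}, A.: \emph{Solvable points on genus one curves.} Duke Math.\ J.\ \textbf{142} (2008).

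\bibitem[Cre87]{Cre87} \textsc{Crew}, R.: \emph{$F$-isocrystals and $p$-adic representations.} Algebraic geometry, Bowdoin 1985, Proc.\ Sympos.\ Pure Math.\ \textbf{46}, Part 2 (1987).

\bibitem[DA20]{DA20} \textsc{D'Addezio}, M.: \emph{The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals.} Selecta Math.\ \textbf{26} (2020).

\bibitem[DA23]{DA23} \textsc{D'Addezio}, M.: \emph{Parabolicity conjecture of $F$-isocrystals.} Ann.\ of Math.\ \textbf{198} (2023).

\bibitem[Del80]{Del80} \textsc{Deligne}, P.: \emph{La conjecture de Weil. II.} Publ.\ Math.\ IH\'ES \textbf{52} (1980).

\bibitem[Gro68]{Gro68} \textsc{Grothendieck}, A.: \emph{Le groupe de Brauer. III.} Dix expos\'es sur la cohomologie des sch\'emas, North-Holland 1968.

\bibitem[Ill79]{Ill79} \textsc{Illusie}, L.: \emph{Complexe de de Rham-Witt et cohomologie cristalline.} Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ \textbf{12} (1979).

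\bibitem[IR83]{IR83} \textsc{Illusie}, L. and \textsc{Raynaud}, M.: \emph{Les suites spectrales associ\'ees au complexe de de Rham-Witt.} Publ.\ Math.\ IH\'ES \textbf{57} (1983).

\bibitem[Kat79]{Kat79} \textsc{Katz}, N.: \emph{Slope filtration of $F$-crystals.} Ast\'erisque \textbf{63} (1979).

\bibitem[Kat90]{Kat90} \textsc{Katz}, N.: \emph{Exponential sums and differential equations.} Ann.\ of Math.\ Studies \textbf{124}, Princeton 1990.

\bibitem[Kat96]{Kat96} \textsc{Katz}, N.: \emph{Rigid local systems.} Ann.\ of Math.\ Studies \textbf{139}, Princeton 1996.

\bibitem[KM74]{KM74} \textsc{Katz}, N. and \textsc{Messing}, W.: \emph{Some consequences of the Riemann hypothesis for varieties over finite fields.} Invent.\ Math.\ \textbf{23} (1974).

\bibitem[Ked04]{Ked04} \textsc{Kedlaya}, K.: \emph{Full faithfulness for overconvergent $F$-isocrystals.} Geometric aspects of Dwork theory, de Gruyter 2004.

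\bibitem[Lau87]{Lau87} \textsc{Laumon}, G.: \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil.} Publ.\ Math.\ IH\'ES \textbf{65} (1987).

\bibitem[MT04]{MT04} \textsc{Matsuda}, S. and \textsc{Trihan}, F.: \emph{Image directe sup\'erieure et unipotence.} J.\ reine angew.\ Math.\ \textbf{569} (2004).

\bibitem[Mil76]{Mil76} \textsc{Milne}, J.\,S.: \emph{Duality in the flat cohomology of a surface.} Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ \textbf{9} (1976).

\bibitem[Qiu22]{Qiu22} \textsc{Qiu}, C.: \emph{The Gross-Zagier-Zhang formula over function fields.} Math.\ Ann.\ \textbf{384} (2022). Cited after arXiv:1903.02092.

\bibitem[Sch98]{Sch98} \textsc{Schoen}, C.: \emph{An integral analog of the Tate conjecture for one dimensional cycles on varieties over finite fields.} Math.\ Ann.\ \textbf{311} (1998).

\bibitem[Ser65]{Ser65} \textsc{Serre}, J.-P.: \emph{Zeta and $L$ functions.} Arithmetical algebraic geometry, Harper and Row 1965.

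\bibitem[Shi90]{Shi90} \textsc{Shioda}, T.: \emph{On the Mordell-Weil lattices.} Comment.\ Math.\ Univ.\ St.\ Pauli \textbf{39} (1990).

\bibitem[Tat66]{Tat66} \textsc{Tate}, J.: \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog.} S\'em.\ Bourbaki, Exp.\ 306 (1966).

\bibitem[Tay20]{Tay20} \textsc{Tayou}, S.: \emph{Rational curves on elliptic K3 surfaces.} Math.\ Res.\ Lett.\ \textbf{27} (2020).

\bibitem[Ulm07]{Ulm07} \textsc{Ulmer}, D.: \emph{$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields.} Invent.\ Math.\ \textbf{167} (2007).

\bibitem[Ulm17]{Ulm17} \textsc{Ulmer}, D.: \emph{Rational curves on elliptic surfaces.} J.\ Algebraic Geom.\ \textbf{26} (2017).

\end{thebibliography}
}

\end{document}
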